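\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\cof}{cof}
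\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[ ]{A global Torelli theorem for the Prym map of \'etale triple coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Ortega proved that the Prym map for non-cyclic \'etale triple covers of curves of genus 2 extends to a finite map of degree 10. We study the fibres of the Prym map in higher genus. The main result is that every \'etale triple cover, cyclic or not, of a curve of gonality at least 60 is determined among all \'etale triple covers by its polarized Prym variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:Y\ra X$ be a connected \'etale cover of degree 3 of a smooth complex projective curve of genus $g\geq 2$. Its Prym variety $P(f)=(\Ker\Nm_f)^0$ has dimension $2g-2$ and carries the polarization $\Xi$ induced by $JY$. If $f$ is non-cyclic, $\Xi$ is of type $\delta=(1,\dots,1,3,\dots,3)$ with $g$ entries equal to 3, and one obtains the Prym map
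$$
Pr_g:\cR^{nc}_{g,3}\ra \cA^{\delta}_{2g-2}.
$$
Lange and Ortega showed in \cite{lo1} that $Pr_2$ has degree 10, and in \cite{lo2} that it extends to a finite surjective morphism onto $\cA_2$. In \cite{lo3} they identified the points of a fibre with the even theta characteristics of a curve of genus 2. The aim of this paper is to determine the fibres of $Pr_g$ in higher genus, under an explicit condition on $X$ and with no generality assumption. We prove the following theorem.\\

\noindent
{\bf Theorem.} {\it Let $f:Y\ra X$ and $f':Y'\ra X'$ be connected \'etale triple covers, cyclic or not, and suppose that $X$ has gonality at least $60$. Then every isomorphism $(P(f'),\Xi')\simeq(P(f),\Xi)$ is, up to sign, induced by an isomorphism of the covers.}\\

In particular, $Pr_g$ is of degree 1 onto its image for $g\geq117$. More precisely, every fibre with more than one point is entirely contained in the locus of covers of curves of gonality at most 59, which has codimension $g-116$.

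For cyclic covers, Bor\'owka and Shatsila \cite{bs} proved generic injectivity for $g\geq7$. Their proof uses the tangent space to the image of the Prym map at a general point, so it does not apply to a given cover. Cyclic covers of hyperelliptic curves are treated in \cite{bnos} and \cite{sh}. In the cyclic case some hypothesis on the gonality is necessary, because of Faber's trigonal construction \cite[\S 9]{f}. In the non-cyclic case one may hope that $Pr_g$ is injective for all $g\geq3$. We do not prove this: pairs of covers whose base curves both have gonality at most 59 are left open. The number 60 comes from the dimension counts of Section 4, and we do not expect it to be optimal.

The proof reduces to a cyclic cover $q:Z\ra D$ with Prym variety $A$. It follows from Fay's identities that the value of a theta function of $A$ at a point $3z-q^*q(z)$ depends only on its 3-jet at the origin. A second cover with the same Prym variety gives a second curve of points $m$ with this property. We show that the two curves agree up to sign, by studying the theta divisors of the rank 3 bundles $q_*m$ along $W^2_{g(D)-1}(D)$. The idea of using theta functions vanishing to order 4 at the origin comes from Welters' theorem on the surface $C-C$ \cite{w}. Base loci were used for a global Prym--Torelli theorem for ramified double covers by Naranjo and Ortega \cite{no}.

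Section 2 contains the reduction to cyclic covers and Section 3 the theta relation. In Section 4 we construct a suitable family of nets on $D$. Section 5 treats a degenerate case by means of Morin's theorem on incident planes. In Section 6 we compute the tangent cones of the theta divisors, and in Section 7 we prove the theorem.

\section{Reduction to cyclic covers}

Automorphisms of curves act on Jacobians by push-forward, and we often write line bundles additively. For complementary abelian subvarieties we refer to \cite[Chapter 12]{bl}. The kernel of the polarization of $P=P(f)$ is $K(\Xi)=P\cap f^*JX$. Its order is $3^{2g}$ if $f$ is non-cyclic and $3^{2g-2}$ if $f$ is cyclic. So $(P,\Xi)$ determines $g$ and whether $f$ is cyclic.

Suppose that $f$ is non-cyclic. Let $Z$ be its Galois closure, with group $S_3=\langle\sigma,\tau\rangle$, $\sigma^3=\tau^2=1$, and consider
$$
p:Z\ra Y=Z/\langle\tau\rangle,\qquad q:Z\ra D=Z/\langle\sigma\rangle .
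$$
Then $Z=Y\times_XD$, and $A=P(q)$ has dimension $4g-4$. The isogeny in the next proposition goes back to Recillas and Rodr\'iguez \cite{rr}.

\begin{prop}\label{red}
Let $f$ and $f'$ be non-cyclic. Every isomorphism $(P',\Xi')\simeq(P,\Xi)$ extends to an $S_3$-equivariant isomorphism $A'\simeq A$ of polarized abelian varieties.
\end{prop}

\begin{proof}
We have $p^*P\subset A$. Let $\eta\in JX[2]$ define $D\ra X$. The kernel of $p^*$ is generated by $f^*\eta$, whose norm is $\eta\neq0$. So $p^*$ is injective on $P$. Consider
$$
\mu:P\times P\ra A,\qquad (m_1,m_2)\mapsto p^*m_1+\sigma p^*m_2 .
$$
If $p^*m_1=-\sigma p^*m_2$, this point is fixed by $\tau$ and $\sigma\tau\sigma^{-1}$, hence by $S_3$. So $m_2=-m_1$ and $p^*m_1\in q^*JD$. As $1+\sigma+\sigma^2=0$ on $A$, we get $3m_1=0$. Moreover $2m_1=\Nm_pp^*m_1\in f^*JX$. Hence $m_1\in K(\Xi)$. The converse being clear, $\mu$ is an isogeny with kernel $\{(m,-m)\mid m\in K(\Xi)\}$.

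Since $\Nm_pp^*=2$ and $\Nm_p\sigma^{\pm1}p^*=f^*\Nm_f-1$, the polarization of $A$ pulls back to $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)\otimes\Xi$. Finally $\sigma$ and $\tau$ lift to the maps sending $(m_1,m_2)$ to $(-m_2,m_1-m_2)$ and $(m_1-m_2,-m_2)$. All these data depend only on $(P,\Xi)$.
\end{proof}

\section{A theta relation}

In this section $q:Z\ra D$ is any connected cyclic \'etale triple cover of a curve of genus $\gamma\geq2$. Let $\sigma$ generate its group, let $\alpha$ generate $\Ker q^*$, and put $A=P(q)=(1-\sigma)JZ$. Define
$$
c:Z\ra A,\qquad c(z)=3z-q^*q(z)=2z-\sigma z-\sigma^2z .
$$
For $N\in\Pic^{\gamma-1}(D)$ let $\vartheta_N$ be the pull-back, under $m\mapsto m\otimes q^*N$, of the section defining the theta divisor of $\Pic^{3\gamma-3}(Z)$. Since $A$ and $q^*JD$ are complementary, $\vartheta_N$ is a section of a line bundle $\cL$ on $A$ which does not depend on $N$.

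\begin{lem}\label{span}
The bundle $\cL$ is the only symmetric $\sigma$-invariant line bundle defining the polarization of $A$. The $\vartheta_N$ span $H^0(\cL)$, and the quotient of any two non-zero sections of $\cL$ is $\sigma$-invariant.
\end{lem}

\begin{proof}
The divisor of $\vartheta_N$ is $\sigma$-invariant, and $-1$ maps it to that of $\vartheta_{K_D-N}$. So $\cL$ is symmetric and invariant. Two such bundles differ by a $\sigma$-invariant point of $\Pic^0(A)[2]$, which is zero as $1+\sigma+\sigma^2=0$. Translations by $K(\cL)=A\cap q^*JD$ permute the divisors of the $\vartheta_N$. Hence these sections span, by the irreducibility of the theta representation. The last assertion follows, since $\vartheta_N(0)\neq0$ for general $N$.
\end{proof}

We trivialize $\cL$ near $0$ by a general section $\vartheta_{N_0}$ and denote by $\fm$ the maximal ideal of $\cO_{A,0}$. The cotangent space of $A$ is $\Omega_+\oplus\Omega_-$, where $\Omega_\pm\subset H^0(K_Z)$ is the eigenspace of $\sigma^*$ for $\zeta^{\pm1}$, $\zeta=e^{2\pi i/3}$. By Lemma \ref{span} a section of $\cL$ has no linear term at $0$, and its quadratic term lies in $\Omega_+\otimes\Omega_-$. In a local coordinate $z$ on $Z$, with a dot denoting the derivative, put
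$$
W_z(\omega_+\otimes\omega_-)=\omega_+(z)\dot\omega_-(z)-\dot\omega_+(z)\omega_-(z).
$$

\begin{prop}\label{rel}
Let $z$ vary in a small coordinate disc. There are trivializations of $(\pm c)^*\cL$ and linear forms $\cD_z^\pm$ on $\cO_{A,0}/\fm^4$, holomorphic in $z$, such that

{\em (a)} $\vartheta(\pm c(z))=\cD^\pm_z(\vartheta)$ for all $\vartheta\in H^0(\cL)$;

{\em (b)} on a germ in $\fm^2$ with quadratic term $\kappa\in\Omega_+\otimes\Omega_-$, the form $\cD_z^++\cD_z^-$ takes the value $W_z(\kappa)$.
\end{prop}

\begin{proof}
Consider $d:Z\times Z\ra A$, $d(z,w)=(1-\sigma)(z-w)$. Let $\Delta_j$ be the graph of $\sigma^j$. For general $N$ let $S(z,w)$ be the Szeg\"o kernel of $q^*N$, which is invariant under $\sigma\times\sigma$. We use two formulas of Fay \cite[Chapter II]{fay}.

The trisecant identity expresses the determinant $\det S(z_i,w_j)_{i,j=1,2}$ as the theta function at $q^*N+z_1+z_2-w_1-w_2$, divided by its value at $q^*N$, times a quotient of prime forms. Take $(z_1,z_2,w_1,w_2)=(z,\sigma w,\sigma z,w)$. We obtain an isomorphism $d^*\cL\simeq (K_Z\boxtimes K_Z)(2\Delta_0-\Delta_1-\Delta_2)$, independent of $N$, under which
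\begin{equation}\label{fay1}
d^*\vartheta_N=\vartheta_N(0)\big(S(z,\sigma z)S(\sigma w,w)-S(z,w)S(w,z)\big).
\end{equation}
The second formula is
\begin{equation}\label{fay2}
-S(z,w)S(w,z)=\omega(z,w)+\sum\partial_i\partial_j\log\theta(q^*N)\,\omega_i(z)\omega_j(w),
\end{equation}
where the $\omega_i$ are the normalized differentials of $Z$ and the bidifferential $\omega(z,w)$ does not depend on $N$.

The sections vanishing at $0$ are spanned by the $\vartheta=\vartheta_N/\vartheta_N(0)-\vartheta_{N_0}$. Let $\kappa$ be the quadratic term of such a $\vartheta$ and put $F=d^*\vartheta$. The first product in \eqref{fay1} is invariant under $1\times\sigma$. The difference of the expressions \eqref{fay2} for $N$ and $N_0$ is a $\sigma$-invariant element of $\Sym^2H^0(K_Z)$, whose restriction to $T_0A$ is the Hessian of $\vartheta$. So it equals $\kappa(z,w)+\kappa(w,z)$ modulo $\Sym^2H^0(K_D)$. Hence $F(z,w)-\kappa(z,w)-\kappa(w,z)$ is invariant under $1\times\sigma$, that is,
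\begin{equation}\label{inv}
F(z,\sigma^jw)=F(z,w)+(\zeta^{-j}-1)\kappa(z,w)+(\zeta^j-1)\kappa(w,z).
\end{equation}
By linearity this holds for all $\vartheta$ vanishing at $0$.

Differentiate \eqref{inv} with respect to $w$ at $w=z$, for $j=1,2$. The left hand side gives the value of $\vartheta$, in some trivialization, at $d(z,\sigma z)=-\sigma c(z)$, respectively at $d(z,\sigma^2z)=c(z)$. By Lemma \ref{span} we may replace $-\sigma c(z)$ by $-c(z)$. Near $\Delta_0$ the form $F$ is a fixed unit times $\vartheta(d(z,w))/(z-w)^2$. So the right hand side gives $\ell_j(\vartheta)$ for a linear form $\ell_j$ on $\fm^2/\fm^4$, and $\ell_1-\ell_2=(\zeta^2-\zeta)W_z(\kappa)$.

Put $\cD^-_z=\ell_1/(\zeta^2-\zeta)$ and $\cD_z^+=-\ell_2/(\zeta^2-\zeta)$, and rescale the trivializations accordingly. Extend these forms by zero on linear terms and by $\cD_z^\pm(1)=\vartheta_{N_0}(\pm c(z))$.
\end{proof}

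\section{Some auxiliary results on nets}

From now on we write $K=K_D$ and $W^r_d=W^r_d(D)$, and we assume
$$
(*)\qquad\qquad \Cliff(D)\geq57 .
$$
Then $D$ has gonality at least 59. So has $Z$, since gonality does not decrease in a cover. Hence
\begin{equation}\label{gon}
\begin{array}{c}\mbox{linearly equivalent effective divisors of degree $\leq58$}\\ \mbox{on $D$ or on $Z$ are equal.}\end{array}
\end{equation}
We use the basic facts on $W^r_d$ and the Petri map from \cite[Chapters IV and V]{acgh}. We also use repeatedly that, for a vector bundle $U$ and a general point $x$, the difference $h^0(U(x))-h^0(U)$ equals $\rk U$ minus the rank of the subsheaf generated by $H^0(U^\vee\otimes K)$.

The first lemma is a variant of the argument of Martens and Mumford \cite[IV.5]{acgh}.

\begin{lem}\label{dim}
{\em (a)} For $r\geq1$ and $d<\gamma+r$,
$$
\dim W^r_d\leq\max\{2d-\gamma-3r+2,\ d-2r-29\}.
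$$

{\em (b)} The line bundles of degree $d$ with $h^0\geq3$ whose associated map is not birational onto its image form a family of dimension at most $d-32$.
\end{lem}

\begin{proof}
(a) Let $r=1$, and let $M$, of degree $d_0$, be the moving part of a general member of a component. By the base point free pencil trick, the tangent space to $W^1_{d_0}$ at $M$ has dimension $h^0(M^2)-3$. So the component has dimension at most $d-d_0+h^0(M^2)-3$. If $h^1(M^2)\geq2$, then $h^0(M^2)\leq d_0-28$ by $(*)$. Otherwise $h^0(M^2)\leq2d_0-\gamma+2$. This gives the bound for $r=1$. The general case follows from $W^r_d-W_{r-1}\subset W^1_{d-r+1}\neq\Pic^{d-r+1}(D)$, since subtracting $D$ raises the dimension of a proper subvariety by 1.

(b) The moving part is $\rho^*M$, where $\rho:D\ra\Gamma$ has degree $n\geq2$, and $M$ has degree $e$ and $h^0(M)\geq3$. If $\Gamma$ is irrational, there are countably many $\rho$ up to isomorphisms of $\Gamma$, and the dimension is at most $d-ne+e-2\leq d-2-ne/2$. If $\Gamma$ is rational, it is at most $(d-2n)+(n-1)$. In the first case $ne\geq59$, and in the second $n\geq59$.
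\end{proof}

Let $\cW$ be a component of maximal dimension of $W^2_{\gamma-14}$. Then $\dim\cW\geq\gamma-48$, and a general $L_0\in\cW$ has $h^0=3$ and $h^1=16$.

\begin{lem}\label{petri}
For general $L_0\in\cW$ and a general effective divisor $G$ with $8\leq\deg G\leq13$, the Petri map of $L_0(G)$ is injective.
\end{lem}

\begin{proof}
The bundle $K-L_0$ does not lie in any $W^1_d+W^1_{d'}$ with $d+d'=\gamma+12$. Indeed, we would have $59\leq d,d'\leq\gamma-47$, and by Lemma \ref{dim} this sum has dimension at most $(d-31)+(d'-31)=\gamma-50$.

Let $U$ be the kernel of $H^0(L_0)\otimes(K-L_0)\ra K$, a bundle of rank 2. Its line subbundles are of the form $K-L_0-M$ with $M$ non-trivial and globally generated. So each of them has at most one section. In particular, for general $x$ the multiplication map on $H^0(L_0(-x))\otimes H^0(K-L_0)$ has rank at least 31. Its image consists of forms vanishing at $x$. Hence the Petri map of $L_0$ has rank at least 32, that is, $h^0(U)\leq16$.

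Two independent sections of $U$ are independent at a general point. So each general point imposes two conditions as long as two sections remain. Therefore $H^0(U(-G))=0$, and this is the kernel of the Petri map of $L_0(G)$.
\end{proof}

For $2\leq k\leq5$ it follows that $\cW+W_{13-k}$ lies in a unique component $\cW_k$ of $W^2_{\gamma-1-k}$. Its general member has injective Petri map, and $\dim\cW_k=\gamma-9-3k$. By uniqueness, $\cW_{k+1}+D\subset\cW_k$ for $k\leq4$.

\begin{lem}\label{alpha}
For general $L\in\cW_2$ we have $h^0(L\otimes\alpha)=h^0(L\otimes\alpha^{-1})=0$.
\end{lem}

\begin{proof}
Let $\beta=\alpha^{\pm1}$ and let $h_k$ be the generic value of $h^0(L\otimes\beta)$ on $\cW_k$. If $\cW+\beta$ is contained in $W^2_{\gamma-14}$, it is a component. So in any case $h^0(L_0\otimes\beta)\leq3$ for general $L_0\in\cW$. By semicontinuity $h_2\leq h_3\leq h_4\leq h_5\leq3$. Suppose that $h_2>0$. Then $h_{k-1}=h_k>0$ for some $k\in\{3,4,5\}$.

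Take $L\in\cW_k$ general, a basis $e_1,e_2,e_3$ of $H^0(L)$ and a non-zero $s\in H^0(L\otimes\beta)$. Since $h^0(\,\cdot\otimes\beta)$ is constant on $\cW_k$ near $L$, the forms $st$ with $t\in H^0(K-L-\beta)$ are conormal to $\cW_k$. Hence
$$
st=\sum e_i\lambda_i(t)
$$
with uniquely determined linear maps $\lambda_i:H^0(K-L-\beta)\ra H^0(K-L)$. As $h_{k-1}=h_k$, the same reasoning applies to $L(x)\in\cW_{k-1}$ for general $x$. It shows that $\lambda_i(t)$ vanishes at $x$ whenever $t$ does. So $\lambda_i(t)/t$ does not depend on $t$. It is a section of $\beta(B)$, where $B$ is the base divisor of $|K-L-\beta|$, and it is non-zero for some $i$. Thus $\beta=\cO(B_1-B)$ with $B_1$ effective, and $3B_1\sim3B$.

Put $b=\deg B$. Then $K-L-\beta-B\in W^k_{\gamma-1+k-b}$, and Lemma \ref{dim} gives
$$
\gamma-9-3k\leq\max\{\gamma-k-b,\ \gamma-30-k\}.
$$
So $b\leq19$. Now \eqref{gon} yields $B_1=B$, a contradiction.
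\end{proof}

Let $\cN=\cW_2+W_2$, an irreducible subvariety of $W^2_{\gamma-1}$.

\begin{prop}\label{nets}
Let $N\in\cN$ be general, and let $B$ and $B'$ be the base divisors of $|N|$ and $|K-N|$.

{\em (a)} $h^0(N)=3$, the Petri map of $N$ is injective, and $|N|$ and $|K-N|$ map $D$ birationally onto plane curves.

{\em (b)} $\deg B\leq7$. Every point $x$ of $B$ (respectively $B'$) moves freely, that is, $N(x'-x)$ (respectively $N(x-x')$) lies in $\cN$ for all $x'\in D$.

{\em (c)} After exchanging $\alpha$ and $\alpha^{-1}$ if necessary, there is an $N_1\in\cN$ with $h^0(N_1)=3$, $h^0(N_1\otimes\alpha)=1$ and $h^0(N_1\otimes\alpha^{-1})=0$.
\end{prop}

\begin{proof}
Let $L\in\cW_2$ be general. Since $\dim\cW_2=\gamma-15$, both $|L|$ and $|K-L|$ are birational by Lemma \ref{dim}(b). Projection of the second curve from two general points is birational and creates no new base points. This proves (a).

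If $|L|$ has a base divisor of degree $b$, Lemma \ref{dim}(a) gives $\gamma-15\leq\gamma-10-b$. So $\deg B=b+2\leq7$. The base points of $|L|$ and of $|K-L|$ move freely, because $\cW_2$ and $K-\cW_2$ are components of $W^2_{\gamma-3}$ and $W^4_{\gamma+1}$. This proves (b).

By Lemma \ref{alpha} the systems $|K-L\mp\alpha|$ are pencils. By Lemma \ref{dim}(a) their base divisors $B_\pm$ have degree at most 16. If their moving parts were equal, we would get $3B_+\sim3B_-$ with $B_+\neq B_-$, contradicting \eqref{gon}. So we may assume that a general fibre of the first pencil contains two points $x_1,x_2$ which are separated by the second. They impose two conditions on the birational system $|K-L|$. Take $N_1=L(x_1+x_2)$.
\end{proof}

\section{Bundles of rank 3 with one section}

The theta divisor of a vector bundle may be singular at a point where the bundle has only one section. This is a well known difficulty in the study of theta divisors of vector bundles, begun by Raynaud \cite{r}. We control it with the following theorem of Morin \cite{m}; see also \cite[\S1]{og}.

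\begin{thm}\label{morin}
An irreducible algebraic family of pairwise incident planes in $\PP^5$ is contained in one of the following families:
\begin{enumerate}
\item the planes through a point;
\item the planes meeting a fixed plane in at least a line;
\item the planes in a hyperplane;
\item the planes of one ruling of a smooth quadric;
\item the tangent planes of a Veronese surface;
\item the planes of the conics on a Veronese surface.
\end{enumerate}
\end{thm}

\begin{prop}\label{one}
Let $V$ be a stable bundle of rank $3$ and degree $0$ on $D$, and let $L\in\Pic^{\gamma-3}(D)$. Suppose that for general $w,x\in D$ the bundle $F=V\otimes L(w+x)$ has the following properties:

{\em (i)} $h^0(F)=1$, and the generators $s$ of $H^0(F)$ and $s'$ of $H^0(F^\vee\otimes K)$ satisfy $ss'=0$ in $H^0(K)$;

{\em (ii)} $h^0(F(x'-y))>0$ for all $x',y\in D$.

\noindent
Then $s$ generates a line subbundle of $F$ of degree $\gamma-2$.
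\end{prop}

\begin{proof}
The points $w,x,x',y$ are general throughout. Put $E=V^\vee\otimes K\otimes L^{-1}$ and $\epsilon=h^0(V\otimes L)\in\{0,1\}$. If $\epsilon=0$, then $h^0(V\otimes L(w))=0$, since otherwise $F$ would have two sections. Hence
$$
h^0(E)=6+\epsilon,\qquad h^0(E(-w))=3+\epsilon,\qquad h^0(E(-w-x))=1 .
$$
In particular $H^0(E)$ generates a subsheaf of rank 3. We write $s'(w,x)$ for $s'$, regarded as a section of $E$. If $\epsilon=1$, then $s$ is a fixed homomorphism $E\ra K$ which kills all $s'(w,x)$.

Since $h^0(F(-y))=0$, the bundles $E(y)$, $E(y-w)$ and $E(y-w-x)$ have 9, 6 and 3 sections. By (ii) and specialization to $x'=y$, the bundle $E(y-w-x-x')$ has exactly one section $\rho_y(w,x,x')$ up to a scalar.

The curve $x'\mapsto\rho_y(w,x,x')$ in the plane $\PP H^0(E(y-w-x))$ passes through $s'$. It is not contained in a line. Otherwise the line subbundle $U\subset E(-w-x)$ generated by $s'$ would satisfy $h^0(U(y))=2$ for general $y$. This gives $h^1(U)=0$ and $\chi(U)=1$, contradicting stability. Nor is the curve a conic. Indeed, the three sections generate the pull-back of $T_{\PP^2}(-1)$, and the restriction of this bundle to a conic has four sections.

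Now apply Theorem \ref{morin} to the planes $\PP H^0(E(y-w-x))$, $x\in D$, in $\PP H^0(E(y-w))$. Two general ones meet exactly in the point $\rho_y(w,x,x')$. Type (1) is impossible, and types (2) and (6) have just been excluded. We go through the remaining types.

\medskip
{\it Type} (3). The five sections of the hyperplane generically generate $U_y(y-w)$ for a subbundle $U_y\subset E$ of rank 2. This subbundle is already determined by $H^0(E(y-w-x))$, so by symmetry it does not depend on $w$. Hence $h^0(U_y(y))\geq7$ and $h^0(U_y)\geq5$. Moreover
\begin{equation}\label{jump}
h^0(U_y(y-w-x))=3,\qquad h^0(U_y(-w-x))=1 .
\end{equation}
If $U_y$ did not depend on $y$, this would give $\chi(U_y(-w-x))=1$, contradicting stability. So $U_y$ varies, and all $s'(w,x)$ lie in one line subbundle $U\subset\bigcap U_y$, with $h^0(U)=3$.

The space $R=H^0(E)/H^0(U)$ has dimension $3+\epsilon$. Its subspaces $R_y=H^0(U_y)/H^0(U)$ have dimension at least 2, and two general ones meet trivially. So $\epsilon=1$ and $R=R_{y_1}\oplus R_{y_2}$ for fixed general $y_1,y_2$. Accordingly $R$ generates a subsheaf $M_1\oplus M_2$ of $E/U$, and $R_y$ generates a direct summand of it isomorphic to $M_1$. The saturation of this summand is $\ell_y=U_y/U$, and $\ell_y/M_1$ embeds into the fixed torsion sheaf $(E/U)/(M_1\oplus M_2)$. So the isomorphism class $\ell$ of $\ell_y$ does not depend on the general point $y$.

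By \eqref{jump} the polar parts at $y$ fill the fibre of $U_y$. Hence $h^0(\ell(y))>h^0(\ell)$, and therefore $h^1(\ell)=0$. But $s$ induces a non-zero map $E/U\ra K$, which is non-zero on the general $\ell_y$. This is a contradiction.

\medskip
{\it Type} (5). Here $H^0(E(y-w))=\Sym^2\CC^3$ and $\rho_y(w,x,x')=\varphi(x)\varphi(x')$ for a non-degenerate map $\varphi:D\ra\PP^2$. Up to projective equivalence, $\varphi$ does not depend on $w$, by the symmetry of $\rho_y$. It does not depend on $y$ either, because $\varphi(y)\varphi(x)=s'(w,x)$. Put $\cK=\varphi^*\cO(1)$ and $\cT=\varphi^*T_{\PP^2}(-1)$.

In each variable, the rational map $\rho_y$ on $D^3$ is given by the net of $\varphi$. By the seesaw principle and symmetry,
$$
\rho_y(w,x,x')=\lambda_y\big(\varphi(w)\varphi(x)\varphi(x')\big)
$$
for a linear map $\lambda_y:\Sym^3\CC^3\ra H^0(E(y))$. Its image contains $H^0(E(y-w))$ for every general $w$. So $\lambda_y$ is surjective, with kernel spanned by a cubic $\pi_y$. The subsheaf $\cG_y\subset E(y)$ generated by the global sections is therefore the quotient of $\Sym^3\cT$ by the saturation of the section $\pi_y$. Thus $\det\cG_y=\cK^6(-G_y)$, where $G_y$ is the divisor of zeros of this section. These zeros are the points $x$ for which $\varphi(x)$ divides $\pi_y$. So $G_y$ is the pull-back of a divisor on the normalization $\Gamma$ of $\varphi(D)$, and the part of that divisor which moves with $y$ has degree at most 3.

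On the other hand, $\cG_y$ contains the fixed subsheaf of rank 3 generated by $H^0(E)$, and it is not contained in $E$. So for general $y$ its determinant is a fixed line bundle twisted by $ny$, with $1\leq n\leq3$. Hence the class of $ny+G_y$ is constant. If $D\ra\Gamma$ has degree 1, this contradicts \eqref{gon}. Otherwise it implies that $J\Gamma\ra JD$ is surjective, which is absurd.

\medskip
{\it Type} (4). Fix $w$. Here $H^0(E(y-w))=\bigwedge^2\CC^4$ and $\rho_y(w,x,x')=\varphi(x)\wedge\varphi(x')$ for a non-degenerate map $\varphi:D\ra\PP^3$ depending on $y$. The sections generate $\cG=\bigwedge^2\varphi^*T_{\PP^3}(-1)$, with determinant $\cK_y^2$, where $\cK_y=\varphi^*\cO(1)$. The projection of $\varphi$ from $\varphi(y)$ is the map $\psi:x\mapsto\varphi(y)\wedge\varphi(x)=s'(w,x)$, which does not depend on $y$.

Suppose that $\epsilon=0$. Then $H^0(E(-w))=\varphi(y)\wedge\CC^4$. So the fibre $\varphi^{-1}(\varphi(y))$ lies between $y$ and $y+G_0$, where $G_0$ is the divisor of common zeros of $H^0(E(-w))$. Hence $\cK_y=\cK(y)$ for a fixed line bundle $\cK$. As $\cK_y$ is base point free, $h^1(\cK)=0$, and $h^0(\cK_y)\geq4$ gives $\deg\cK_y\geq\gamma+3$. Similarly $\det E(y-w)\otimes\cK_y^{-2}=\cB(y)$ for a fixed line bundle $\cB$. Since $E(y-w)$ is generated by its sections at $y$, the determinant of $\cG\ra E(y-w)$ is a section of $\cB(y)$ not vanishing at $y$. So $h^1(\cB)=0$ and $\deg\cB(y)\geq\gamma$. Altogether
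$$
3\gamma+3=\deg E(y-w)\geq2(\gamma+3)+\gamma,
$$
a contradiction.

So $\epsilon=1$. The map $s$ kills $\varphi(y)\wedge\CC^4$. Hence on $\cG$ it factors through $\psi^*\cO(1)$, and the forms $s\cdot H^0(E(y-w))$, which are holomorphic by the residue theorem, are the products of the net of $\psi$ with one section $r_y$ of $K\otimes\psi^*\cO(-1)$. Among them are the forms $s\cdot H^0(E(-w))$. These are not all zero, since $H^0(E(-w))$ generates a subsheaf of rank 3. So $r_y$ divides a fixed form, and up to a scalar it does not depend on $y$. Now fix $x$ as well. The forms $s\cdot H^0(E(y-w-x))$ vanish at $x$, so they lie in a pencil independent of $y$.

Let $\Lambda\subset F$ be the line subbundle generated by $s$, and consider
$$
0\ra\Lambda^\perp\ra E(-w-x)\ra K\otimes\Lambda^{-1}\ra0 .
$$
By (i) the coboundary map $H^0(K\otimes\Lambda^{-1})\ra H^1(\Lambda^\perp)$ is an isomorphism. The forms $s\cdot H^0(E(y-w-x))$ correspond to the kernel of $H^1(\Lambda^\perp)\ra H^1(\Lambda^\perp(y))$. By Serre duality these kernels span $H^1(\Lambda^\perp)$ as $y$ varies. So $h^1(\Lambda)\leq2$. Since $h^0(\Lambda)=1$, we get $\deg\Lambda\geq\gamma-2$, and stability gives equality.
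\end{proof}

\section{The tangent cones}

Let $q':Z'\ra D'$ be a second cyclic \'etale triple cover, on which we make no assumption. Suppose that its polarized Prym variety is identified with $A$ in such a way that $\sigma'=\sigma$. By Lemma \ref{span} both covers define the same bundle $\cL$. So Proposition \ref{rel} applies to $c':Z'\ra A$ and to the sections $\vartheta_N$ coming from the first cover.

For $t\in Z'$ and $m=\pm c'(t)$ consider the bundle $V=q_*m$ on $D$. It has trivial determinant, and $V^\vee=q_*m^{-1}$. A line subbundle $M\subset V$ gives a non-zero section of $m\otimes q^*M^{-1}$. For general $t$ we have $m\notin q^*JD$, so $V$ is stable. The function $\theta_m(N)=\vartheta_N(m)$ on $\Pic^{\gamma-1}(D)$ is the theta function of $V$. Near $N$ it is the determinant of a square matrix of size $h^0(V\otimes N)$, which vanishes at $N$ and whose linear part is the pairing
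$$
H^0(V\otimes N)\otimes H^0(V^\vee\otimes K\otimes N^{-1})\ra H^0(K).
$$
Let $\Phi_0(\xi)$, for $\xi$ near $N$, be the analogous matrix for $\cO_D$. Its linear part is the Petri matrix $(e_ie'_j)$, where the $e_i$ and $e'_j$ are bases of $H^0(N)$ and $H^0(K-N)$.

\begin{lem}\label{cof}
Suppose that $h^0(N)\geq2$. For $\xi$ near $N$ and $t$ in a small disc,
\begin{equation}\label{cofeq}
\theta_{\pm c'(t)}(\xi)=\sum\Pi^\pm_{ij}(\xi,t)\cof_{ij}\Phi_0(\xi),
\end{equation}
where the $\Pi^\pm_{ij}$ are holomorphic and the $\cof_{ij}$ are the cofactors.

Suppose moreover that $h^0(N\otimes\alpha)=1$ and $h^0(N\otimes\alpha^{-1})=0$. Let $e$ and $e'$ generate $H^0(N+\alpha)$ and $H^0(K-N-\alpha)$. Regard the cotangent vectors $u_i=e_ie'$ and $v_j=ee'_j$ of $A$ as differentials on $Z'$. Then, up to a non-zero constant,
\begin{equation}\label{wr}
\Pi^+_{ij}(N,t)+\Pi^-_{ij}(N,t)=u_i(t)\dot v_j(t)-\dot u_i(t)v_j(t).
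\end{equation}
\end{lem}

\begin{proof}
Near $(0,N)\in A\times\Pic^{\gamma-1}(D)$ the cohomology of $m\otimes q^*\xi$ is computed by a $\sigma$-equivariant matrix
$$
\Phi(m,\xi):\bigoplus_{k=0}^2H^0(N\otimes\alpha^k)\ra\bigoplus_{k=0}^2H^1(N\otimes\alpha^k),
$$
which vanishes at $(0,N)$ and whose linear part is the cup product. Up to a unit, $\vartheta_\xi(m)=\det\Phi(m,\xi)$. By equivariance the off-diagonal blocks vanish at $m=0$, and the diagonal blocks have no terms linear in $m$. The block with $k=0$ is $\Phi_0(\xi)+O(m^2)$.

Let $h=h^0(N)$. A term of the determinant which uses exactly $r$ entries of $\Phi_0(\xi)$ has order at least $2(h-r)$ in $m$. Hence, modulo $\fm^4$,
$$
\vartheta_\xi(m)\equiv\sum P_{ij}(m,\xi)\cof_{ij}\Phi_0(\xi).
$$
Proposition \ref{rel}(a) for the cover $q'$ gives \eqref{cofeq} with $\Pi^\pm_{ij}=\cD_t^\pm(P_{ij})$. Under the additional hypothesis, $\Phi$ is the block with $k=0$ bordered by one row and one column. Expanding along them, we find that $P_{ij}(m,N)$ is a non-zero constant times $u_iv_j$ modulo $\fm^3$. So \eqref{wr} follows from Proposition \ref{rel}(b).
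\end{proof}

In particular $\theta_m$ vanishes on $W^1_{\gamma-1}$. So for $N\in\cN$ we have
\begin{equation}\label{moves}
h^0(V\otimes N(x-y))>0\quad\mbox{for all }x,y\in D .
\end{equation}

\begin{prop}\label{cone}
For general $(N,t)\in\cN\times Z'$ the function $\theta_{c'(t)}$ has multiplicity $2$ at $N$. Its tangent cone is the quadric of rank $4$ given by the determinant of the multiplication of two pencils $H\subset H^0(N)$ and $H'\subset H^0(K-N)$. Their base divisors are $B+T$ and $B'+T'$, where each of $T$ and $T'$ is either zero or a single point which moves with $t$ when $N$ is fixed.
\end{prop}

\begin{proof}
Apply Lemma \ref{cof} at the point $N_1$ of Proposition \ref{nets}(c). At a general $N\in\cN$ near $N_1$ the matrix $\Phi_0$ vanishes, and its linear part consists of 9 independent linear forms. By \eqref{cofeq} the function $\theta_{\pm c'(t)}$ has order at least 2 at $N$. Its quadratic term has rank 0, 4, 6 or 9, according as $\Pi^\pm(N,t)$ has rank 0, 1, 2 or 3.

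We claim that this quadratic term has rank at most 4. This is clear if $h^0(V\otimes N)\geq2$. If $h^0(V\otimes N)=1$, the hypotheses of Proposition \ref{one} hold, by \eqref{moves} and the vanishing of the linear term. So $V$ has a line subbundle $M$ of degree $-1$ with $h^0(M\otimes N)=1$. The theta function of $V$ then vanishes on $W_{\gamma-2}-M$, which is smooth of codimension 2 at $N$. This proves the claim.

By continuity both $\Pi^\pm(N_1,t)$ have rank at most 1. The $u_i$ are linearly independent, and so are the $v_j$. By \eqref{wr}, for general $t$ the sum of the two matrices has rank 2. Its column and row spaces are the tangent lines at $t$ of the non-degenerate plane curves $(u_i(t))$ and $(v_j(t))$. Hence $\Pi^+(N_1,t)=a(t)\otimes b(t)$ has rank 1, with $a(t)$ and $b(t)$ on these tangent lines. No point lies on all tangent lines of a non-degenerate plane curve. So neither $[a(t)]$ nor $[b(t)]$ is constant, and the same then holds for $N$ near $N_1$.

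Take $H=\Ker a(t)$ and $H'=\Ker b(t)$. For general $t$, the point $[a(t)]$ is either outside the plane model of $|N|$ or a general point of it, and similarly for $[b(t)]$. The last assertion follows from Proposition \ref{nets}(a).
\end{proof}

\section{The Prym variety determines the cover}

We keep the notation of the previous section and put $C=c(Z)$.

\begin{prop}\label{main}
The curve $c'(Z')$ equals $C$ or $-C$.
\end{prop}

\begin{proof}
Let $(N,t)$ be general. Put $m=c'(t)$, $F=V\otimes N$ and $F'=F^\vee\otimes K$. By Proposition \ref{cone}, $h^0(F)$ is 1 or 2.

\medskip
{\it Step 1. A subquotient $\Lambda=M\otimes N$ of $F$ and a pencil $\cP\subset H^0(K-\Lambda)$.}

If $h^0(F)=1$, let $\Lambda$ be the subbundle of Proposition \ref{one} and $\cP=H^0(K-\Lambda)$. We call this case (0). Here $\deg M=-1$.

If $h^0(F)=2$, the tangent cone is the determinant of the pairing of $H^0(F)$ with $H^0(F')$. By Proposition \ref{cone} its four entries form a basis of $H\cdot H'$, and the determinant vanishes on the canonical curve. So the subbundles $F_0\subset F$ and $F'_0\subset F'$ generically generated by the sections are paired with rank 1. There are three cases:
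\begin{enumerate}
\item $\rk F_0=1$. Put $\Lambda=F_0$.
\item $\rk F_0=2$ and $\rk F'_0=1$. Put $\Lambda=F/F_0'^\perp$.
\item $\rk F_0=\rk F'_0=2$. Then $F_0'^\perp\subset F_0$, and we put $\Lambda=F_0/F_0'^\perp$.
\end{enumerate}
In each case $H^0(F)$ and $H^0(F')$ give pencils $\cP_0\subset H^0(\Lambda)$ and $\cP\subset H^0(K-\Lambda)$ with $\cP_0\cdot\cP=H\cdot H'$.

In case (3) we need more information. For general $x$ the space $H^0(F(x))$ has dimension 3, and by \eqref{moves} it generates a subsheaf of rank 2. So $H^0(F(x))=H^0(F_0(x))$. It follows that the sections of $F_0^\vee\otimes K$ generate a subsheaf of rank 1, whence $H^0(F_0^\vee\otimes K)=H^0(K-\Lambda)$. Together with the dual argument and the stability of $V$, this gives
\begin{equation}\label{deg}
\begin{aligned}
\deg(F_0\otimes N^{-1})&=2-h^1(\Lambda)<0,\\
\deg(F_0'^\perp\otimes N^{-1})&=2-h^0(\Lambda)<0 .
\end{aligned}
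\end{equation}

{\it Step 2. The bundle $M$ stays constant when $t$ is fixed and a point of $B$ or $B'$ moves.}

In case (0) write $m-q^*M=\cO(G)$ with $G$ effective of degree 3. If $G_1$ comes from another subbundle of degree $-1$, then $G+\sigma G_1\sim\sigma G+G_1$. By \eqref{gon}, $G-G_1$ is $\sigma$-invariant. Since $m\notin q^*JD$, the divisor $G$ is not a fibre of $q$, so $G=G_1$. Thus there are only finitely many possibilities for $M$.

In the other cases let $x\in B$, write $N=N_0(x)$, and compare with $N_0(x')$. In case (1), $M$ is determined by a section of $F$ vanishing at $x$, which is a section of $V\otimes N_0$. In case (2) it is determined by a section of $V^\vee\otimes(K-N_0-x-x')$, and this is symmetric in $x$ and $x'$. In case (3) the subbundle $F_0\otimes N^{-1}$ of $V$ is determined by $H^0(V\otimes N_0(x+x'))$. Then $M$ is determined by a section of $F_0^\vee\otimes K(-x')$, which is again symmetric. For $x\in B'$ exchange the roles of $F$ and $F'$.

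\medskip
{\it Step 3. The class of $M$.}

Both $h^0(\Lambda)$ and $h^1(\Lambda)$ are positive. So Step 2 and Proposition \ref{nets}(b) imply that $B$ lies in the base divisor of $|\Lambda|$, and $B'$ in that of $|K-\Lambda|$. Write the base divisor of $\cP$ as $B'+R$. In cases (1)--(3), the equality $\cP_0\cdot\cP=H\cdot H'$ gives $R\leq T+T'$.

In every case the tangent cone contains the linear space defined by $s\cdot\cP$, for a non-zero section $s$ of $\Lambda$. This space belongs to one of the two rulings. So $\cP$ has the same moving part as $H$ or as $H'$.

Suppose that it is that of $H$. Then
$$
M=K-2N+B+T-B'-R .
$$
Here $\deg R\leq9$; in case (0) this follows from $\deg M=-1$ and $\deg B\leq7$. The divisor $B$ is not zero, by the definition of $\cN$. When $x\in B$ moves, $B'$ stays fixed, since $|K-N_0|$ is birational. So the class of $x+R-T$ is constant. By \eqref{gon} the divisor $x+R-T$ itself is constant, which forces $T=x$. This is impossible, as $T$ is zero or moves with $t$.

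Hence $\cP$ has the moving part of $H'$, which means
$$
M=\cO(T'-R).
$$

{\it Step 4. One of $V$ and $V^\vee$ contains a line bundle $\cO(-x)\otimes\alpha^i$.}

In case (0) we have $\deg R\leq2$ and $\Nm_qG+3T'\sim3R$. By \eqref{gon} we get $T'\leq R$, so $M=\cO(-x)$ for some point $x$. In case (1), $\deg M<0$ gives $M=\cO(-T)$. In case (2), $\deg M>0$ gives $M=\cO(T')$, and $M^{-1}\subset V^\vee$.

In case (3), $\Lambda$ is one of $N$, $N(-T)$, $N(T')$ and $N(T'-T)$. By \eqref{deg} both $h^0(\Lambda)$ and $h^1(\Lambda)$ are at least 3. Since $T$ is not in $B$ and $T'$ is not in $B'$, this forces $\Lambda=N$. So $V$ has a filtration with quotients $U$, $\cO$ and $U^{-1}$, where $\deg U=-1$. Thus $U$ is contained in both $V$ and $V^\vee$, and
$$
m-q^*U=\cO(G),\qquad -m-q^*U=\cO(G_1)
$$
with effective divisors of degree 3. Hence $q^*U^{-2}$ is effective, so $U^{-2}\otimes\alpha^i=\cO(x+y)$ for some $i$ and some points $x,y$. As $U^{-3}=\cO(\Nm_qG)$, we obtain $2\Nm_qG\sim3x+3y$. By \eqref{gon}, $x=y$ and $\Nm_qG=3x$. So $U$ equals $\cO(-x)$ up to a power of $\alpha$.

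\medskip
By Step 4 we have $\pm m=\cO(G-q^*x)$ with $G$ effective of degree 3. Taking norms and using \eqref{gon}, we see that $G$ is supported on $q^{-1}(x)$. So $\pm m$ is $0$, $z-\sigma^{\pm1}z$ or $c(z)$ for some $z\in Z$. The first is excluded for general $t$. The point $z-\sigma^{\pm1}z$ does not lie in $A=(1-\sigma)JZ$, since otherwise $Z$ would carry a $\sigma$-invariant line bundle of degree 1, and this would descend to $D$. Hence $c'(t)\in C\cup(-C)$ for general $t$.
\end{proof}

\begin{thm}\label{cyc}
Let $q:Z\ra D$ and $q':Z'\ra D'$ be connected cyclic \'etale triple covers, with $\Cliff(D)\geq57$. Let $u:A'\ra A$ be an isomorphism of polarized Prym varieties with $u\sigma'=\sigma u$. Then there is an isomorphism $j:Z'\ra Z$ with $c\circ j=\pm u\circ c'$. It satisfies $j\sigma'=\sigma j$ and $u=\pm j_*$.
\end{thm}

\begin{proof}
By \eqref{gon} the map $c$ is injective, so $Z$ is the normalization of $C$. Proposition \ref{main} gives a non-constant morphism $j$ with $c\circ j=\pm u\circ c'$. It is an isomorphism, since $Z$ and $Z'$ have the same genus. The maps $c$ and $c'$ are equivariant, hence so is $j$. Therefore $j_*\circ c'=c\circ j=\pm u\circ c'$, and $c'(Z')$ generates $A'$.
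\end{proof}

\begin{proof}[Proof of the Theorem]
By Section 2 the covers $f$ and $f'$ are both cyclic or both non-cyclic. According to Coppens and Martens \cite{cm}, every curve of genus at least 4 satisfies $\Cliff\geq\gon-3$. So $X$ and all its covers have Clifford index at least 57.

Suppose that the covers are non-cyclic. By Proposition \ref{red} the given isomorphism extends to an $S_3$-equivariant isomorphism $u:A'\ra A$. The maps $c$ and $c'$ are $S_3$-equivariant, and hence so is the isomorphism $j$ of Theorem \ref{cyc}. It descends to an isomorphism of $f'$ with $f$, which induces the given isomorphism up to sign.

Suppose that the covers are cyclic. We use \cite[Proposition 2.1]{bs}: if $X$ is not hyperelliptic, the automorphisms of $(P,\Xi)$ acting trivially on $K(\Xi)$ are the powers of $\sigma$. (Such an automorphism glues with the identity of $f^*JX$ to a polarized automorphism of $JY$, to which one applies the classical Torelli theorem.) So the given isomorphism conjugates $\sigma'$ into $\sigma^{\pm1}$. After replacing $\sigma'$ by its inverse if necessary, Theorem \ref{cyc} applies with $D=X$.
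\end{proof}

\end{document}
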